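\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the triple lacunary generating function
for Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gessel and Jayawant expressed the series $\sum_n h_{3n}(u)z^n/n!$, where
$h_n(u)$ is a renormalized Hermite polynomial, in terms of the Catalan
generating function. They proved their formula by umbral calculus and by
counting graphs. We derive it directly from the recurrences for $h_n(u)$. The
series satisfies a linear differential equation of the first order, and so does
each term of their expression. This reduces the formula to the case $u=0$,
where it is immediate.
\end{abstract}

\section{Introduction}\label{S:intro}

Let the polynomials $h_n(u)$ be given by
\begin{equation}\label{E:def}
\sum_{n=0}^\infty h_n(u)\frac{z^n}{n!}=e^{uz+z^2/2}.
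\end{equation}
They are the Hermite polynomials, rescaled to have nonnegative coefficients.
Those of even index satisfy the identity
\[
\sum_{n=0}^\infty h_{2n}(u)\frac{z^n}{n!}
=\frac{e^{u^2z/(1-2z)}}{\sqrt{1-2z}},
\]
which is due to Doetsch \cite{doetsch} and was explained combinatorially by
Foata \cite{foata}. For indices divisible by three, Gessel and Jayawant
\cite{gj} found the identity of formal power series
\begin{equation}\label{E:main}
\sum_{n=0}^\infty h_{3n}(u)\frac{z^n}{n!}
=\frac{e^{(w-u)(3u-w)/6}}{\sqrt{1-6wz}}
\sum_{n=0}^\infty
\frac{(6n)!}{2^{3n}(3n)!\,(1-6wz)^{3n}}\frac{z^{2n}}{(2n)!}.
\end{equation}
Here $w=(1-\sqrt{1-12uz})/(6z)$; equivalently, $w=uC(3uz)$, where $C$ is the
generating function for the Catalan numbers. Our purpose is to give a simpler
proof of \eqref{E:main}.

There are two proofs in \cite{gj}. One interprets the left side as counting
graphs, and enumerates separately their components with no cycle, one cycle,
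and several cycles. The other, which is the shorter, writes the left side as
$e^{(u+M)^3z}$ for an umbra $M$ with Gaussian moments. It establishes a
translation rule and a scaling rule for $M$, and uses them to remove the linear
and quadratic terms from the exponent. Hern\'andez-del-Valle \cite{hernandez}
related \eqref{E:main} to an Airy integral, by an interchange of summation and
integration that, as he points out, is only symbolic. Different expansions of
the left side appear in \cite{behr} and \cite{dattoli}.

We use instead the classical device of turning a recurrence into a differential
equation. The closest earlier argument that we know is that of Zhou
\cite{zhou}, who studies formal Gaussian integrals with infinitely many
parameters. He obtains a general expansion, of which \eqref{E:main} is in
effect the cubic case, both by translating the integral and by writing its
puncture and dilaton equations in the coordinates of Itzykson and Zuber
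\cite{iz}. Our equation \eqref{E:pde} can be viewed as a combination of those
two equations, restricted to the cubic case. The point here is that this one
equation in two variables follows at once from the Hermite recurrences, and
that it is all one needs. Thus the proof requires no umbra or integral, no
translation or scaling rule, and no enumeration. It uses no result from the
papers cited above.

In section \ref{S:operator} we introduce a differential operator and compute
its effect on two series. In section \ref{S:formula} we deduce \eqref{E:main}.

\section{The Differential Proof}\label{S:proof}

We work in $\mathbf{Q}[u][[z]]$, the ring of formal power series in $z$ whose
coefficients are polynomials in $u$. Put
\[
s=\sqrt{1-12uz}=1-6wz,\qquad T=(w-u)(3u-w)/6.
\]
Squaring the two expressions for $s$ gives
\begin{equation}\label{E:w}
w-u=3w^2z.
\end{equation}
In particular $T$ and $s-1$ are divisible by $z$, so $e^T$ and all rational
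powers of $s$ belong to our ring.

\subsection{The operator $D$ and its properties}\label{S:operator}

Let
\[
D=(1-3uz)\frac{\partial}{\partial u}-9z^2\frac{\partial}{\partial z}.
\]
This operator obeys the product rule and the chain rule, and we have
$Du=1-3uz$ and $Dz=-9z^2$.

\begin{lemma}\label{L:D}
(i) $Ds=-6zs$.\qquad (ii) $DT=3u^2z$.
\end{lemma}

\begin{proof}
(i) We have $D(uz)=z(1-3uz)-9uz^2=zs^2$. So applying $D$ to $s^2=1-12uz$ gives
$2s\,Ds=-12zs^2$.

(ii) Applying $D$ to $6wz=1-s$ gives $6z\,Dw-54wz^2=6zs$, so
$Dw=s+9wz=1+3wz$. Since $6T=4uw-w^2-3u^2$, we get
\begin{align*}
3\,DT&=(2u-w)(1+3wz)+(2w-3u)(1-3uz)\\
&=(w-u-3w^2z)+9u^2z,
\end{align*}
which is $9u^2z$ by \eqref{E:w}.
\end{proof}

\subsection{Proof of the identity}\label{S:formula}

Let $F$ and $G$ be the left and right sides of \eqref{E:main}. We show that
both are solutions of
\begin{equation}\label{E:pde}
DY=3z(1+u^2)\,Y.
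\end{equation}

We begin with $F$. Differentiating \eqref{E:def} with respect to $u$ and to $z$
gives the familiar recurrences $h_{m+1}'=(m+1)h_m$ and $h_{m+1}=uh_m+h_m'$.
Hence
\[
h_{m+2}=uh_{m+1}+h_{m+1}'=(1+u^2+m)h_m+uh_m'.
\]
Using $h_{3n+3}'=3(n+1)h_{3n+2}$, and then taking $m=3n$, we obtain
\[
\frac{\partial F}{\partial u}
=3z\sum_{n=0}^\infty h_{3n+2}(u)\frac{z^n}{n!}
=3z\biggl((1+u^2)F+3z\frac{\partial F}{\partial z}
+u\frac{\partial F}{\partial u}\biggr).
\]
This is \eqref{E:pde} for $Y=F$.

The $n$th term of $G$ is a constant multiple of $P_n=e^Tz^{2n}s^{-3n-1/2}$. By
Lemma~\ref{L:D} and the product rule,
\[
DP_n=\bigl(3u^2z-18nz+6z(3n+\tfrac12)\bigr)P_n=3z(1+u^2)P_n.
\]
Only finitely many terms contribute to each power of $z$, so $G$ also satisfies
\eqref{E:pde}.

Now set $u=0$. Then $w=T=0$ and $s=1$, so
\[
G(0,z)=\sum_{n=0}^\infty\frac{(6n)!}{2^{3n}(3n)!}\frac{z^{2n}}{(2n)!}=F(0,z),
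\]
because \eqref{E:def} gives $h_{2k}(0)=(2k)!/(2^kk!)$ and $h_{2k+1}(0)=0$.

Thus $Y=F-G$ is a solution of \eqref{E:pde} that vanishes at $u=0$. Suppose
that $Y\ne0$, and let $p(u)z^k$ be its nonzero term of lowest degree in $z$.
The coefficient of $z^k$ is $p'(u)$ on the left side of \eqref{E:pde} and $0$
on the right side. So $p'=0$, and since $p(0)=0$ we have $p=0$, a
contradiction. Therefore $F=G$, which proves \eqref{E:main}.\qed

\end{document}
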